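\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Mutant pretzel knots and commensurability]{Mutant pretzel knots, short geodesics and commensurability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Millichap's theorem that, for every $n \geq 2$, there are $(2n)!/2$ mutant hyperbolic pretzel knots whose complements are pairwise incommensurable but share their volume and their $2n+1$ shortest complex lengths.

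These manifolds are long Dehn fillings of one link complement, which we cut into wedges around a closed geodesic. Exchanging two wedges shows that the volume and the short geodesics are preserved. Incommensurability comes from comparing filling slopes in a common cover, and rests on the irrationality of $\cos^{2}(\pi/(2n+1))$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By Mostow--Prasad rigidity, the volume and the geodesic lengths of a finite volume hyperbolic $3$-manifold depend only on its topology. How much of the topology do they remember? The constructions of Vign\'eras \cite{Vi} and Sunada \cite{Su} give distinct manifolds with the same lengths, but these manifolds are \emph{commensurable}: they have a common finite cover. For arithmetic manifolds this cannot be avoided \cite{CHLR}.

Millichap \cite{Mi} showed that the volume, together with any fixed number of shortest lengths, does not determine the commensurability class. His examples are knots related by \emph{mutation}, the operation of cutting along a sphere that meets the knot in four points and regluing by a half-turn. The purpose of this paper is to give a simpler proof of his main theorem \cite[Theorem 1.5]{Mi}.

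All hyperbolic manifolds below are connected, orientable, complete and of finite volume. The \emph{complex length} of a closed geodesic is its length plus $i$ times its rotation angle, and $\voct \approx 3.6638$ denotes the volume of the regular ideal octahedron.

\begin{thm}
\label{thm:main}
Let $n \geq 2$. There are $\frac{(2n)!}{2}$ hyperbolic pretzel knots, related to one another by mutations, whose complements
\begin{itemize}
\item share the complex lengths of their $2n+1$ shortest closed geodesics,
\item are pairwise incommensurable, and in particular non-isometric,
\item have a common volume $V$, and
\item satisfy $(4n-2)\voct < V < (4n+2)\voct$.
\end{itemize}
\end{thm}

Some comments on this statement:
\begin{itemize}
\item We use the same knots as \cite{Mi}. The lower bound on volume stated there is $\frac{2n-1}{2}\voct$, a quarter of the one above.
\item As in \cite{Mi}, the amount of twisting needed for the full theorem is not explicit.
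\item The general results of \cite{Mi} on geodesics and incompressible surfaces are not needed, and we do not reprove them.
\end{itemize}

The original proof controls lengths and volume by means of least area surfaces, cone deformations, Maskit's combination theorem and Ruberman's theorem \cite{Ru}. For incommensurability, it rules out hidden symmetries by a case analysis of horoballs and a limiting argument. It then applies a criterion of Reid and Walsh \cite{RW}, together with the classifications of pretzel knots, of their symmetries and of their lens space surgeries. Later work offers other routes to this second half. Hidden symmetries can be excluded by \cite{HMW}, or by \cite{CDM} combined with \cite{MMT}, and distinct mutants without hidden symmetries are incommensurable by \cite[Theorems 1.4 and 1.7]{BBCW}. That last step relies on the geometrization of finite group actions, and one must still tell the knots apart.

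Our proof of Theorem \ref{thm:main} uses none of this. It starts from the standard polyhedral description of an augmented link and from general facts about hyperbolic Dehn filling and non-arithmetic lattices, and it has two steps. First, we drill the short geodesics out of a common cover of two of the knot complements. The two covering maps then differ on each new cusp by a similarity, and a short calculation shows that its linear part is $\pm 1$. This recovers the twist numbers and their cyclic order. Second, we cut the augmented link complement into wedges with a common axis. Isometries that fix both ends of the axis commute, so a deformation of the holonomy can be reassembled with two wedges exchanged. This gives the equality of lengths and of volumes at once.

Several of the ingredients have appeared before. The passage to an augmented link is Millichap's, and the cusp shapes of this link were computed by Meyer, Millichap and Trapp \cite{MMT}. Bounding covering degrees in order to study covers of long Dehn fillings is a technique of \cite{FM}, \cite{HMW} and \cite{CDM}, and the first two of these pass to the drilled manifolds. Horoball packings are used to decide commensurability in \cite{GHH}. Non-quadratic cusp shapes are used to distinguish Dehn fillings by Jeon \cite{Je} and Agol--Jeon \cite{AJ}. For regluing representations along a mutation surface see Tillmann \cite{Ti}, and for assembling them one tangle at a time see Paoluzzi--Porti \cite{PP}.

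The paper is arranged as follows. Section \ref{sec:geometry} describes the knots and their augmented link. Section \ref{sec:comm} proves incommensurability. Section \ref{sec:mutation} treats lengths and volume and completes the proof of Theorem \ref{thm:main}. It closes by recovering Millichap's further result that each of these manifolds is the only knot complement in its commensurability class.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pretzel knots and the geometry of their augmented link}
\label{sec:geometry}

Fix $n \geq 2$, and set
\[ m = 2n+1, \qquad \kappa = \frac{1}{\cos(\pi/m)}. \]
Indices are read modulo $m$. Note that $1 < \kappa < \sqrt{2}$ and that
\begin{equation}
\label{eq:irrational}
\kappa^{2} \notin \QQ .
\end{equation}
Indeed, $4\kappa^{-2} - 2 = 2\cos(2\pi/m)$ is an algebraic integer in the interval $(0,2)$, and it differs from $1$ because $m \neq 6$.

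\subsection{The knots}

Call $q = (q_{1}, \dots, q_{m})$ \emph{admissible} if its entries are distinct positive integers and $q_{1}$ is the only even one. The pretzel knot $K_{q} = K(\frac{1}{q_{1}}, \dots, \frac{1}{q_{m}})$ consists of $m$ twist regions joined in a ring, the $j$th containing $q_{j}$ half-twists, all of the same handedness. Put $M_{q} = \mathbb{S}^{3} \setminus K_{q}$. We say that $q$ is \emph{large} if it is admissible and all its entries exceed a suitable constant depending only on $n$.

Encircle the $j$th twist region by a \emph{crossing circle} $C_{j}$, and delete all full twists. The complement $N$ of the resulting link does not depend on $q$. We recover $M_{q}$ by filling each $C_{j}$ along the slope
\[ \sigma_{j} = \mu_{j} + \lfloor q_{j}/2 \rfloor \lambda_{j}, \]
where $\mu_{j}$ and $\lambda_{j}$ are a suitably oriented meridian and longitude of $C_{j}$.

The following is the decomposition of Agol and D.~Thurston \cite[Appendix]{La}, in the form given by Futer and Purcell, applied to our diagram.

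\begin{thm}[{\cite[Theorem 2.4, Lemma 2.6 and Theorem 2.7]{FP}}]
\label{thm:poly}
The manifold $N$ is hyperbolic. The projection sphere and the disks bounded by the $C_{j}$ cut it into two copies of a right-angled ideal polyhedron $P$, with the following properties.
\begin{enumerate}
\item The regions of the diagram give the \emph{white} faces of $P$: two $m$-gons and a ring of $m$ quadrilaterals. The two copies of each white face are glued by the identity.
\item The circle $C_{j}$ gives an ideal vertex $w_{j}$ shared by two consecutive quadrilaterals. The remaining faces are \emph{shaded} triangles, two at each $w_{j}$. Each triangle at $w_{j}$ is glued to the other by an isometry fixing $w_{j}$, within one copy of $P$ if $j=1$ and between the two copies otherwise.
\item The cusp torus of $C_{j}$ is tiled by two rectangles. If $\mathbf{s}$ and $\mathbf{w}$ are the vectors along a shaded and a white side, then the lattice of this torus lies in $\ZZ\mathbf{s} + \ZZ\mathbf{w}$, and $\sigma_{j} = \mathbf{w} \pm q_{j}\mathbf{s}$.
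\end{enumerate}
\end{thm}

Combinatorially, $P$ is an $m$-gonal prism whose corners have been cut off as far as the midpoints of the edges.

\subsection{Wedges and cusps}
\label{subsec:wedges}

We can read the geometry of $P$ from one rectangle. In the upper half-space model, let $S$ be the region that lies over $[0,1] \times [0,\kappa] \subset \CC$ and on or above the four hemispheres having the sides of this rectangle as diameters; see Figure \ref{fig:sector}. Call its two faces on the large hemispheres \emph{walls}. Shade the vertical faces over the short sides, and color the other four faces white.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2]
\draw (0,0) rectangle (1,1.236);
\draw[line width=2.2pt] (0,0) -- (1,0);
\draw[line width=2.2pt] (0,1.236) -- (1,1.236);
\draw (0.5,0) circle (0.5);
\draw (0.5,1.236) circle (0.5);
\draw[dashed] (0,0.618) circle (0.618);
\draw[dashed] (1,0.618) circle (0.618);
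\draw[line width=1pt] (0.5,0.405) -- (0.5,0.831);
\node[below] at (0.5,0) {$1$};
\node[left] at (0,0.618) {$\kappa$};
\end{tikzpicture}
\caption{The region $S$ seen from $\infty$. The walls lie over the dashed circles and meet over the central segment.}
\label{fig:sector}
\end{figure}

The large hemispheres have radius $\kappa/2$ and their centers are a distance $1$ apart. So the walls meet at the angle $2\arccos(1/\kappa) = 2\pi/m$, along an edge joining the two small hemispheres. All other dihedral angles of $S$ are right angles. Thus $m$ rotated copies $S_{1}, \dots, S_{m}$ of $S$ fit around this edge, and their white faces merge into two $m$-gons and $m$ quadrilaterals. The union is a right-angled ideal polyhedron of the same combinatorial type as $P$. Such a polyhedron is unique \cite{An}, so it is $P$, and $w_{j}$ is the vertex $\infty$ of $S_{j}$.

The two copies of $S_{j}$ form a \emph{wedge} $W_{j} \subset N$, which contains the cusp of $C_{j}$. The two copies of the central edge form a closed geodesic $c$ that lies in every wedge. Consecutive wedges $W_{j}$ and $W_{j+1}$ meet in the double $D_{j}$ of a wall. This is a disk with boundary $c$, punctured twice by the knot. Other pairs of wedges meet only in $c$.

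Rotating the diagram by one step corresponds to rotating both copies of $P$ through $2\pi/m$. For $2 \leq j < m$ this respects the gluings, and so it defines an isometry
\[ R \colon W_{j} \to W_{j+1}. \]
This isometry fixes $c$ pointwise and carries $D_{j-1}, D_{j}$ to $D_{j}, D_{j+1}$. We choose orientations so that it carries $\mu_{j}, \lambda_{j}$ to $\mu_{j+1}, \lambda_{j+1}$.

Let $U_{j} \subset W_{j}$ consist of the points of height at least $\kappa/2$ in the two copies of $S_{j}$.

\begin{lemma}
\label{lemma:N}
The manifold $N$ has the following properties.
\begin{enumerate}
\item Each $U_{j}$ is an embedded closed cusp neighborhood. For $k \neq j$, the set $U_{j} \cap U_{k}$ is one point if $k = j \pm 1$, and is empty otherwise.
\item There are upper half-space coordinates in which $U_{j}$ is covered by the horoball of heights $\geq \kappa/2$, its fundamental group acts by translations in $\ZZ + \ZZ i\kappa$, and $\sigma_{j} = \pm(q_{j} + i\kappa)$.
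\item $(4n-2)\voct < \vol(N) < (4n+2)\voct$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The gluings of the vertical faces preserve height, since both shaded triangles have width $1$. The horoball of heights $\geq \kappa/2$ misses the small hemispheres, which have radius $1/2$. It touches each wall only at the top of its hemisphere. That point lies on a white face, so its two copies are identified in $N$.

(2) This is Theorem \ref{thm:poly}(3) with $\mathbf{s} = 1$ and $\mathbf{w} = i\kappa$, after a reflection of the coordinates if necessary.

(3) The plane of symmetry through $w_{1}, \dots, w_{m}$ cuts $P$ into two right-angled ideal antiprisms. Thurston's formula for their volume \cite[Section 6.8]{Th}, proved in detail in \cite{Ke}, gives
\[ \vol(N) = 8m\left[ \Lambda\left(\frac{\pi}{4} + \frac{\pi}{2m}\right) + \Lambda\left(\frac{\pi}{4} - \frac{\pi}{2m}\right) \right]. \]
The Lobachevsky function $\Lambda$ is strictly concave on $[0,\pi/2]$, vanishes at both ends, and satisfies $8\Lambda(\pi/4) = \voct$. So the bracket lies strictly between $2(1 - \frac{2}{m})\Lambda(\pi/4)$ and $2\Lambda(\pi/4)$.
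\end{proof}

\subsection{Dehn filling}

We use Thurston's hyperbolic Dehn filling theorem \cite[Chapter 5]{Th} in the form given by Neumann and Zagier \cite{NZ}, with the knot cusp kept complete. See also \cite[Appendix B]{BoP} for part (2) and \cite[Chapter E]{BP} for part (4). The ideal triangulation assumed in \cite{NZ} is obtained by subdividing both copies of $P$ in the same way.

\begin{thm}
\label{thm:filling}
The holonomy $\rho_{0}$ of $N$ lies in a holomorphic family of representations $\rho_{u} \colon \pi_{1}(N) \to \mathrm{PSL}(2,\CC)$, defined for $u$ near $0 \in \CC^{m}$, which send the meridians of the knot to parabolics and have the following properties.
\begin{enumerate}
\item At a common fixed point, $\rho_{u}(\mu_{j})$ and $\rho_{u}(\lambda_{j})$ have multipliers $e^{u_{j}}$ and $e^{v_{j}(u)}$. The function $v_{j}$ is holomorphic, odd in $u_{j}$, and even in the other variables.
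\item Every representation close to $\rho_{0}$ that sends the meridians of the knot to parabolics is conjugate to some $\rho_{u}$ with $u$ close to $0$.
\item For large $q$, the equations $u_{j} + \lfloor q_{j}/2 \rfloor v_{j}(u) = 2\pi i$ have a unique solution $u$ near $0$, and $u \to 0$ as $\min_{j} q_{j} \to \infty$. The manifold $M_{q}$ is hyperbolic, the \emph{cores} of its filling tori are geodesics of complex lengths $\pm v_{j}(u)$, and
\[ \vol(M_{q}) = \vol(N) \pm \frac{1}{4}\,\mathrm{Im}\bigg( \sum_{j} u_{j}\overline{v_{j}} + \int_{0}^{u} \sum_{j} (v_{j}\,du_{j} - u_{j}\,dv_{j}) \bigg). \]
The last sign depends only on the orientation convention.
\item There is an $\epsilon > 0$, depending only on $N$, such that for large $q$ the primitive closed geodesics of $M_{q}$ shorter than $\epsilon$ are exactly the $m$ cores.
\end{enumerate}
\end{thm}

In particular, as $\min_{j} q_{j} \to \infty$, the lengths of the cores tend to $0$ and $\vol(M_{q})$ tends to $\vol(N)$. By Lemma \ref{lemma:N}(3), for large $q$ we have
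\begin{equation}
\label{eq:volume}
(4n-2)\voct < \vol(M_{q}) < (4n+2)\voct .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Commensurability of the pretzel knot complements}
\label{sec:comm}

The goal here is to show that the commensurability class of $M_{q}$ determines $q$ up to reversing the ring.

\begin{thm}
\label{thm:comm}
If $q$ and $q'$ are large and $M_{q}$ is commensurable with $M_{q'}$, then $q' = q$ or $q' = (q_{1}, q_{m}, q_{m-1}, \dots, q_{2})$.
\end{thm}

We need three standard facts. The commensurator of a non-arithmetic lattice in $\Isom(\HH)$ is a lattice \cite[Chapter IX]{Ma}. All lattices in $\Isom(\HH)$ have covolume at least some $V_{0} > 0$ \cite{KM}. The only knot with arithmetic complement is the figure-eight \cite{Re}, which \eqref{eq:volume} excludes.

Let $q$ and $q'$ be large, and let $p \colon X \to M_{q}$ and $p' \colon X \to M_{q'}$ be finite coverings. By Mostow--Prasad rigidity we may take both to be local isometries.

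\begin{lemma}
\label{lemma:cores}
The cores of $M_{q}$ and the cores of $M_{q'}$ have the same preimage in $X$.
\end{lemma}

\begin{proof}
Use the universal cover of $X$ to write $M_{q} = \HH/\Gamma$ and $M_{q'} = \HH/\Gamma'$. Both groups lie in the commensurator of $\Gamma$, with index at most $d = (4n+2)\voct/V_{0}$. Since $d$ depends only on $n$, we may assume that all the cores are shorter than $\epsilon/d$.

If $\gamma \in \Gamma$ represents a core, then $\gamma^{r} \in \Gamma'$ for some $1 \leq r \leq d$. This element has translation length less than $\epsilon$, so its axis covers a core of $M_{q'}$ by Theorem \ref{thm:filling}(4). The same holds with the roles reversed.
\end{proof}

Let $Y$ be the complement in $X$ of this common preimage. Then $p$ and $p'$ restrict to finite coverings $Y \to N$. Give $Y$ the complete hyperbolic metric pulled back from $N$ by $p$. By Mostow--Prasad rigidity, $p'|_{Y}$ is homotopic to a locally isometric covering
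\[ f \colon Y \to N, \]
which induces the same maps as $p'$ on cusps and on their fundamental groups.

\begin{lemma}
\label{lemma:similarity}
Let $E$ be a cusp of $Y$ created by the drilling, and suppose that $p$ maps it to the cusp of $C_{j}$ and $f$ maps it to the cusp of $C_{k}$. Then $q_{j} = q'_{k}$, and the components of $p^{-1}(U_{j})$ and $f^{-1}(U_{k})$ around $E$ coincide.
\end{lemma}

\begin{proof}
Pull back the coordinates of Lemma \ref{lemma:N}(2) by $p$ and by $f$. This gives two systems of upper half-space coordinates on the universal cover of $Y$, with the same lift of $E$ at $\infty$. They differ by a similarity of $\CC$, possibly reversing orientation. Its linear part $A$ satisfies $A \circ p_{*} = f_{*}$ on $\pi_{1}(E)$.

Both images of $\pi_{1}(E)$ have finite index in $\ZZ + \ZZ i\kappa$, so $A$ preserves $\QQ + \QQ i\kappa$. Write $A(1) = x + yi\kappa$ with $x, y \in \QQ$. Since $A$ is a similarity,
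\[ A(i\kappa) = \pm i\kappa A(1) = \pm(-y\kappa^{2} + xi\kappa). \]
Thus $y\kappa^{2} \in \QQ$, and \eqref{eq:irrational} forces $y = 0$. So $A(z) = xz$ or $A(z) = x\bar{z}$.

A covering between solid tori maps a meridian homeomorphically onto a meridian. Hence $p_{*}$ and $f_{*}$ send the meridian of the geodesic drilled at $E$ to the two filling slopes, and
\[ A(q_{j} + i\kappa) = \pm(q'_{k} + i\kappa). \]
The imaginary parts give $x = \pm 1$. As $q_{j}$ and $q'_{k}$ are positive, the real parts then give
\begin{equation}
\label{eq:sign}
q_{j} = q'_{k} \qquad \text{and} \qquad A(z) = \pm z .
\end{equation}
In particular, the two coordinate systems have the same height function, so the two cusp neighborhoods are covered by the same horoball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
By Lemma \ref{lemma:similarity}, every entry of $q$ is an entry of $q'$. The entries are distinct, so there is a unique permutation $\phi$ with $q_{j} = q'_{\phi(j)}$, and the same lemma gives
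\begin{equation}
\label{eq:preimage}
p^{-1}(U_{j}) = f^{-1}(U_{\phi(j)}) \qquad \text{for all } j.
\end{equation}
Therefore $U_{j}$ meets $U_{k}$ if and only if $U_{\phi(j)}$ meets $U_{\phi(k)}$. By Lemma \ref{lemma:N}(1), $\phi$ is a symmetry of the $m$-cycle. It fixes $1$, because only the first entries are even. So it is the identity or the reflection fixing $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Mutations that preserve the volume and the core geodesics}
\label{sec:mutation}

\subsection{Exchanging two wedges}

Fix $j$ with $2 \leq j < m$. Let $\tau$ be the transposition of $j$ and $j+1$, acting on $m$-tuples by exchanging these two entries. The four-punctured sphere $D_{j-1} \cup D_{j+1}$ encloses the $j$th and $(j+1)$st twist regions, and a half-turn of the enclosed ball exchanges them. So $K_{\tau q}$ is a mutant of $K_{q}$. We show that the map $v = (v_{1}, \dots, v_{m})$ of Theorem \ref{thm:filling} has the corresponding symmetry.

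\begin{prop}
\label{prop:exchange}
For all $u$ near $0$, we have $v(\tau u) = \tau v(u)$.
\end{prop}

\begin{proof}
Base all fundamental groups at a point of $c$. For $k \in \{j-1, j, j+1\}$, the group $\pi_{1}(D_{k})$ is generated by $c$ and a loop $a_{k}$ such that $a_{k}$ and $a_{k}^{-1}c$ are meridians of the knot. Choose these loops so that $R_{*}a_{j-1} = a_{j}$ and $R_{*}a_{j} = a_{j+1}$.

Conjugate $\rho_{u}$, continuously in $u$, so that $\rho_{u}(c) = \mathrm{diag}(\ell, \ell^{-1})$ with $|\ell| > 1$. The isometry $R$ develops to a rotation $\omega$ about the axis of $\rho_{0}(c)$, so
\begin{equation}
\label{eq:rotation}
\rho_{0} \circ R_{*} = \omega \rho_{0} \omega^{-1} \quad \text{on } \pi_{1}(W_{j}).
\end{equation}

\textbf{Step 1: the three disks stay congruent.}
Let $z_{k}$ be the fixed point of the parabolic $\rho_{u}(a_{k})$. It differs from $0$ and $\infty$ when $u = 0$, by discreteness, and hence also for small $u$. Let $h_{k}$ be the map $z \mapsto z_{k}z$. These maps commute with one another and with $\rho_{u}(c)$. The parabolic $h_{k}^{-1}\rho_{u}(a_{k})h_{k}$ fixes $1$, so it has the form
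\[ B_{k} = \begin{pmatrix} 1 + t_{k} & -t_{k} \\ t_{k} & 1 - t_{k} \end{pmatrix}. \]
Since $\rho_{u}(a_{k}^{-1}c)$ is also parabolic, taking its trace gives
\[ \ell + \ell^{-1} - t_{k}(\ell - \ell^{-1}) = \pm 2. \]
At $u = 0$ the three numbers $t_{k}$ agree by \eqref{eq:rotation}, so the three signs agree. By continuity the signs agree for small $u$, and therefore so do the $t_{k}$. Thus $\rho_{u}(a_{k}) = h_{k}Bh_{k}^{-1}$ for a single matrix $B$.

\textbf{Step 2: regluing.}
Put $\alpha = h_{j-1}h_{j}^{-1}$ and $\beta = h_{j+1}h_{j}^{-1}$, and define
\[
\rho' = \begin{cases}
\alpha\,(\rho_{u} \circ R_{*})\,\alpha^{-1} & \text{on } \pi_{1}(W_{j}), \\
\beta\,(\rho_{u} \circ R_{*}^{-1})\,\beta^{-1} & \text{on } \pi_{1}(W_{j+1}), \\
\rho_{u} & \text{on the groups of the other wedges.}
\end{cases}
\]
All three formulas send $c$ to $\rho_{u}(c)$. The first sends $a_{j-1}$ to $\rho_{u}(a_{j-1})$, and the second sends $a_{j+1}$ to $\rho_{u}(a_{j+1})$. They send $a_{j}$ to the conjugates of $B$ by $\alpha h_{j+1}$ and by $\beta h_{j-1}$, and these are equal because the $h_{k}$ commute. So the definitions agree wherever two wedges meet. By van Kampen's theorem, they define a representation $\rho'$ of $\pi_{1}(N)$.

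\textbf{Step 3: comparing multipliers.}
The representation $\rho'$ sends the meridians of the knot to parabolics and depends continuously on $u$. At $u = 0$ we have $\alpha = \omega^{-1}$ and $\beta = \omega$, so $\rho' = \rho_{0}$ by \eqref{eq:rotation}. By Theorem \ref{thm:filling}(2), $\rho'$ is conjugate to $\rho_{u'}$ for some small $u'$.

By construction, for every $k$ the pair $(\rho'(\mu_{\tau k}), \rho'(\lambda_{\tau k}))$ is conjugate to the pair $(\rho_{u}(\mu_{k}), \rho_{u}(\lambda_{k}))$. Changing the common fixed point of such a pair inverts both multipliers, so
\[ \big(u'_{\tau k}, v_{\tau k}(u')\big) = \pm\big(u_{k}, v_{k}(u)\big). \]
By the parity statement in Theorem \ref{thm:filling}(1), we can make all these signs positive by changing the signs of some coordinates of $u'$. Then $u' = \tau u$ and $v(u') = \tau v(u)$.
\end{proof}

\begin{cor}
\label{cor:same}
If $q$ is large and $q'$ is obtained by permuting $q_{2}, \dots, q_{m}$, then $M_{q}$ and $M_{q'}$ are related by mutations, have equal volumes, and have cores of the same complex lengths.
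\end{cor}

\begin{proof}
The transpositions $\tau$ generate these permutations, so we may take $q' = \tau q$. If $u$ solves the equations of Theorem \ref{thm:filling}(3) for $q$, then $\tau u$ solves them for $\tau q$, by Proposition \ref{prop:exchange}. Replacing $(u,v)$ by $(\tau u, \tau v)$ permutes the complex lengths of the cores and leaves the volume formula unchanged.
\end{proof}

The equality of volumes is a special case of Ruberman's theorem \cite{Ru}. We can now assemble the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a large $q$. Permuting $q_{2}, \dots, q_{m}$ gives $(2n)!$ tuples, which fall into pairs under reversal of these entries. Choose one tuple from each pair. The resulting $(2n)!/2$ hyperbolic knot complements are pairwise incommensurable by Theorem \ref{thm:comm}. By Corollary \ref{cor:same} they are related by mutations and have a common volume, which satisfies \eqref{eq:volume}.

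Their cores have the same complex lengths, and by Theorem \ref{thm:filling}(4) the cores are their $2n+1$ shortest primitive closed geodesics. Indeed, their complex length spectra agree below $\epsilon$, so the conclusion also holds if non-primitive geodesics are counted.
\end{proof}

\subsection{Closing remarks}

The argument of Section \ref{sec:comm} also determines the commensurator. This recovers \cite[Theorem 1.6]{Mi}, which was not needed above.

\begin{cor}
\label{cor:only}
For large $q$, the group $\Gamma = \pi_{1}(M_{q})$ has index two in its commensurator $\Delta \subset \Isom(\HH)$, and no other knot complement is commensurable with $M_{q}$.
\end{cor}

\begin{proof}
Choose a finite index subgroup $\Gamma_{0} \subset \Gamma$ that is normal in $\Delta$, and let $X = \HH/\Gamma_{0}$. Each $g \in \Delta$ induces a covering $p_{g} \colon X \to M_{q}$. Apply Section \ref{sec:comm} with $q' = q$, $p = p_{1}$ and $p' = p_{g}$ to obtain a local isometry $f_{g} \colon Y \to N$.

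Fix a point of $p^{-1}(U_{1} \cap U_{2})$. By \eqref{eq:preimage}, every $f_{g}$ sends it to the single point of $U_{1} \cap U_{2}$, and the derivative of $f_{g}$ there is determined by the sign in \eqref{eq:sign}. So there are at most two distinct maps $f_{g}$. Suppose that $f_{g} = f_{h}$. Since $\pi_{1}(Y)$ surjects onto $\Gamma_{0}$, the coverings $p_{g}$ and $p_{h}$ induce homomorphisms $\Gamma_{0} \to \Gamma$ that are conjugate in $\Gamma$. A lattice has trivial centralizer, so $\Gamma g = \Gamma h$. Hence $[\Delta : \Gamma] \leq 2$.

The half-turn about the circle through the middles of the twist regions is a strong inversion of $K_{q}$, so the index is exactly two. Thus $K_{q}$ has no other symmetry. It also has no hidden symmetries, that is, $\Delta$ normalizes $\Gamma$. Finally, it has no lens space surgery, because the only hyperbolic Montesinos knot with such a surgery is the $(-2,3,7)$ pretzel knot \cite{IJ}, which \eqref{eq:volume} excludes. By \cite[Proposition 5.1]{RW}, the complement of a hyperbolic knot with these three properties is the only knot complement in its commensurability class.
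\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
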